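\documentclass[onecolumn,12pt,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bwp}{\boldsymbol{\wp}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IX}{I_{\mathcal X}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Outage Exponents of Discrete-Input
Delay-Limited Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the theorem of Nguyen, Guill\'en i F\`abregas and Rasmussen on
power allocation for discrete-input block-fading channels. It states that a
short-term outage exponent $d>1$ gives zero outage at a finite long-term
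power, that $d<1$ gives the long-term exponent $d/(1-d)$, and that the
optimal $d$ in Nakagami-$m$ fading is $m$ times the Singleton bound. We give
a short, self-contained proof based on the least power that supports the
rate. One identity for its truncated mean yields both the optimal long-term
scheme and the long-term exponent. One change of variables yields the
short-term exponent. No explicit allocation rule, random coding or large
deviations are needed. The proof covers coded modulation and bit-interleaved
coded modulation, shows that the leading constants exist, and includes the
rates at which the Singleton bound jumps.
\end{abstract}

\section{Introduction}

A wireless link with a tight delay budget sees only a few independent fades
during one codeword. The {\em block-fading channel} \cite{OSW} models this
situation. Its basic figure of merit is the {\em outage probability}, the
probability that the mutual information falls below the rate. A transmitter
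that knows the fading gains can lower this probability by adapting its power.
The power may be limited for each codeword (a {\em short-term} constraint) or
only on average over codewords (a {\em long-term} constraint).

For Gaussian inputs, both problems were solved in \cite{CTB99}. The optimal
long-term scheme finds the least power that supports the rate, and stays
silent when this power exceeds a threshold. Sometimes the threshold can be
taken infinite. Outages then disappear, and the {\em delay-limited capacity}
\cite{HT} is positive. For discrete inputs, the optimal short-term scheme was
expressed through the minimum mean-squared error (MMSE) in \cite{LTV}, and
the long-term scheme was obtained in \cite{NGR} and \cite{CK}.

The main result of Nguyen, Guill\'en i F\`abregas and Rasmussen \cite{NGR}
describes these schemes at high signal-to-noise ratio (SNR). If a scheme has
short-term exponent $d>1$, its long-term version reaches zero outage at
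finite power. If $d<1$, the long-term exponent is $d/(1-d)$
\cite[Th.~6]{NGR}. For the optimal scheme in Nakagami-$m$ fading, this
applies with $d$ equal to $m$ times the Singleton bound
\cite[Prop.~1, Th.~4, Cor.~1]{NGR}.

The proof in \cite[Apps.~A, E--G]{NGR} has several stages. The long-term
problem is reduced to an optimization over randomized on-off rules. The
short- and long-term schemes are then matched through their MMSE formulas.
The average power is differentiated with respect to the threshold, and
L'H\^opital's rule is applied twice. The short-term exponent is taken from
the result for uniform power in \cite{NGRbound}, which follows \cite{GC} and
uses random coding and Varadhan's lemma. That result gives the exponent on a
logarithmic scale, and it excludes the rates at which the Singleton bound
jumps \cite[Th.~1]{NGRbound}. The later bounds in \cite[Th.~1]{ARQ} also
leave a gap at these rates, and the extension to noisy channel knowledge in
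\cite{KG} again rests on Varadhan's lemma. The relation between the two
exponents was published for general fading laws in
\cite{NGR10}.\footnote{Our comparisons and statement numbers refer to the
arXiv versions of \cite{NGR,NGRbound,ARQ,KG}. We have not had access to the
text of \cite{NGR10}.}

In this paper, we prove the whole result directly from the least power $T$
that supports the rate, without ever computing $T$. The long-term statements
follow in a few lines from two ways of writing $\E[\min\{T,s\}]$. The
short-term statement follows from dominated convergence, once the weakest
gains have been rescaled. From information theory we use only the
data-processing, Fano and Pinsker inequalities \cite{CT}. We obtain the
theorem in the form stated in \cite{NGR}, with convergent leading constants
and no excluded rates. The MMSE formulas and the sub-optimal algorithms of
\cite{NGR} are not needed, and we do not rederive them.

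The individual tools are classical. The variable $T$ and the threshold rule
come from \cite{CTB99}, and our optimality proof is the Neyman--Pearson
argument in Lagrangian form. Passing from a tail to a truncated mean is the
easiest case of Karamata's theory \cite[Sec.~VIII.9]{Feller}, which was
applied to fading channels in \cite{ZT}. Reading a leading constant off the
fading density near zero is familiar from \cite{WG}, and is done for a lower
bound on the outage probability in \cite[Prop.~2]{NGRbound}. The comparison
with two uniform allocations is taken from \cite[App.~A]{NGR}.

Section~\ref{se:model} sets up the model, and Section~\ref{se:info}
introduces $T$. Sections~\ref{se:short} and~\ref{se:long} treat the short-
and long-term constraints, and Section~\ref{se:conclude} concludes. Two
proofs are placed in the appendices.

We write $\mean{\bp}=\frac1B\sum_{b=1}^B p_b$ and
$\mathbb{R}_+=(0,\infty)$, and $\ind{\cdot}$ denotes an indicator. As in
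\cite{NGR}, $g(s)\doteq Ks^{-d}$ means that $s^dg(s)\to K$ as $s\to\infty$,
where $0<K<\infty$. Information is measured in bits.

\section{System Model}
\label{se:model}

A codeword occupies $B$ blocks, and block $b$ is received as
\begin{equation}
\mathbf{y}_b=\sqrt{p_b}\,h_b\mathbf{x}_b+\mathbf{z}_b,\qquad b=1,\dots,B.
\end{equation}
The entries of $\mathbf{x}_b$ lie in a constellation
$\mathcal X\subset\mathbb C$ of $2^M$ points, and the noise entries are
independent $\mathcal N_{\mathbb C}(0,1)$ variables. The gains
$\gamma_b=|h_b|^2$ are independent, with density
\begin{equation}
\label{eq:density}
f(\gamma)=c\,\gamma^{m-1}e^{-m\gamma},\qquad \gamma>0,
\end{equation}
where $m>0$ and $c=m^m/\Gamma(m)$. Both terminals know
$\bg=(\gamma_1,\dots,\gamma_B)$. A power allocation scheme selects a
non-negative vector $\bp=(p_1,\dots,p_B)$ as a function of $\bg$, possibly at
random. For $P>0$, the short-term constraint is $\mean{\bp}\le P$, and the
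long-term constraint is $\E[\mean{\bp}]\le P$. The rate $R$ is fixed, with
$0<R<M$.

\section{Mutual Information, Minimum Power and Outage Probability}
\label{se:info}

Let $Y=\sqrt\rho X+Z$, where $X$ is uniform on $\mathcal X$ and
$Z\sim\mathcal N_{\mathbb C}(0,1)$ is independent of $X$. The mutual
information of a block at SNR $\rho$ is
\begin{equation}
\IX(\rho)=\sum_j I(V_j;Y).
\end{equation}
For coded modulation (CM) there is one term, with $V_1=X$. For
bit-interleaved coded modulation (BICM) \cite{CTB98}, $V_1,\dots,V_M$ are the
label bits of $X$ under any labeling. In both cases the $V_j$ are
non-constant functions of $X$, and $\sum_jH(V_j)=M$. The function $\IX$ is
continuous, vanishes at $0$ and is at most $M$. It is non-decreasing by data
processing. We need only the following crude bounds on it.

\begin{lemma}
\label{le:bounds}
There are constants $A,a,q>0$ such that $M-\IX(\rho)\le Ae^{-a\rho}$ for all
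$\rho>0$, and $\IX(\rho)\ge\rho^q$ for all sufficiently small $\rho>0$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

An outage occurs when $\sum_b\IX(p_b\gamma_b)<BR$, and $\Pout$ denotes its
probability. The least power that avoids an outage is
\begin{equation}
\label{eq:T}
T(\bg)=\min\Big\{\mean{\bp}:\ \bp\ge0,\
\sum_{b=1}^B\IX(p_b\gamma_b)\ge BR\Big\}.
\end{equation}
The feasible set is closed, excludes the origin, and is non-empty because
$\IX(\rho)\to M>R$. Hence the minimum is attained, and $0<T<\infty$. We write
$\bwp^{\rm opt}(\bg)$ for a minimizer, and break ties lexicographically so
that it is measurable.

By \eqref{eq:T}, $T$ is symmetric, is non-increasing in each gain, and
satisfies
\begin{equation}
\label{eq:scale}
T(t\bg)=T(\bg)/t,\qquad t>0.
\end{equation}
Monotonicity and \eqref{eq:scale} make $T$ continuous. Each ray from the
origin meets a level set $\{T=s\}$ only once, so that set has zero volume.
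Thus the random variable $T=T(\bg)$ has no atoms.

\section{Short-Term Power Allocation}
\label{se:short}

Under the constraint $\mean{\bp}\le s$, an outage can be avoided exactly when
$T\le s$. The optimal short-term outage probability is therefore $\Pr(T>s)$.
Its decay is given by the following result, stated in \cite[Prop.~1]{NGR}.

\begin{proposition}
\label{pr:short}
For the channel of Section~\ref{se:model}, with CM or BICM, there is a
constant $K\in(0,\infty)$ such that
\begin{equation}
\Pr(T>s)\doteq Ks^{-m\,d_B(R)},
\end{equation}
where $d_B(R)=1+\lfloor B(1-R/M)\rfloor$ is the Singleton bound.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:short}.
\end{IEEEproof}

\section{Long-Term Power Allocation}
\label{se:long}

Let $\bwp(\bg)$ be any allocation rule that supports the rate $R$, and let
$W=\mean{\bwp(\bg)}$. The associated {\em threshold scheme} uses $\bwp(\bg)$
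if $W\le s$, and zero power otherwise. Its outage probability and average
power are
\begin{equation}
G(s)=\Pr(W>s),\qquad P(s)=\E\big[W\,\ind{W\le s}\big].
\end{equation}
We have $W\ind{W\le s}+s\ind{W>s}=\min\{W,s\}=\int_0^s\ind{W>t}\,dt$. Taking
expectations gives
\begin{equation}
\label{eq:key}
P(s)+sG(s)=\E[\min\{W,s\}]=\int_0^sG(t)\,dt.
\end{equation}
The first equality will give the optimal scheme, and the second its exponent.

\subsection{Optimal Long-Term Power Allocation}

The following is \cite[Th.~4]{NGR}.

\begin{theorem}
\label{th:opt}
Take $\bwp=\bwp^{\rm opt}$, so that $W=T$, and let $P$ be the long-term power
constraint. If $P\ge\E[T]$, the threshold scheme with $s=\infty$ meets the
constraint and has zero outage. Otherwise $P(s)=P$ for some
$s\in(0,\infty)$, and the scheme with this threshold minimizes the outage
probability.
\end{theorem}
\begin{IEEEproof}
The first claim is immediate. Since $T$ has no atoms, $P(s)$ is continuous.
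It rises from $0$ to $\E[T]$, so the required $s$ exists. Any allocation
either causes an outage or spends at least $T$, and hence
\[
\mean{\bp}+s\,\ind{\text{outage}}\ge\min\{T,s\}.
\]
If $\E[\mean{\bp}]\le P$, taking expectations and using \eqref{eq:key} gives
$P+s\Pout\ge P(s)+sG(s)$. Thus $\Pout\ge G(s)$.
\end{IEEEproof}

\subsection{Long-Term Outage Exponent}

The long-term exponent of a threshold scheme is
\begin{equation}
d_{\rm lt}=\lim_{P(s)\to\infty}\frac{-\ln G(s)}{\ln P(s)},
\end{equation}
with $d_{\rm lt}=\infty$ if zero outage is reached at finite power. Parts 1
and 2 of the next theorem contain \cite[Th.~6]{NGR}. Part 3 is the boundary
case.

\begin{theorem}
\label{th:main}
Let the fading law and the rule $\bwp$ be arbitrary, and suppose that
$G(s)\doteq Ks^{-d}$ with $d>0$.
\begin{enumerate}
\item If $d>1$, then $P(s)\to P_{\rm th}=\E[W]<\infty$, and
$d_{\rm lt}=\infty$.
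\item If $d<1$, then $P(s)\to\infty$ and $d_{\rm lt}=d/(1-d)$. More
precisely,
\begin{equation}
\label{eq:Klt}
G(s)\,P(s)^{\frac{d}{1-d}}\longrightarrow
K_{\rm lt}=K\Big(\frac{Kd}{1-d}\Big)^{\frac{d}{1-d}}.
\end{equation}
\item If $d=1$, then $P(s)\to\infty$ and $-\ln G(s)/P(s)\to1/K$, so that
$d_{\rm lt}=\infty$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $d>1$, then $P(s)$ increases to $\E[W]=\int_0^\infty G(t)\,dt<\infty$. At
this power the choice $s=\infty$ removes all outages.

For any $\epsilon>0$, $G(t)$ lies between $(K-\epsilon)t^{-d}$ and
$(K+\epsilon)t^{-d}$ outside a bounded interval. If $d<1$, integration gives
$\int_0^sG(t)\,dt\doteq\frac{K}{1-d}s^{1-d}$. Subtracting
$sG(s)\doteq Ks^{1-d}$ in \eqref{eq:key}, we obtain
\[
P(s)\doteq\frac{Kd}{1-d}\,s^{1-d},
\]
which yields \eqref{eq:Klt}. If $d=1$, the same steps give
$P(s)/\ln s\to K$, while $-\ln G(s)/\ln s\to1$.
\end{IEEEproof}

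Integrating rather than differentiating also removes a hidden assumption. The
proof in \cite{NGR} uses $P'(s)\doteq Kd\,s^{-d}$ \cite[Prop.~3]{NGR}, which
can fail for a general rule. Indeed, multiplying $\bwp$ by
$\lceil W\rceil/W$ preserves the hypothesis of Theorem~\ref{th:main}, but
makes $P(s)$ a step function.

We now recover \cite[Cor.~1]{NGR}.

\begin{corollary}
\label{co:main}
For the channel of Section~\ref{se:model}, with CM or BICM, let
$\Pout^{\rm lt}(P)$ be the minimum outage probability under the long-term
constraint $P$.
\begin{enumerate}
\item If $m\,d_B(R)>1$, then $\E[T]<\infty$, and $\Pout^{\rm lt}(P)=0$
exactly when $P\ge\E[T]$. The delay-limited capacity is at least $R$ at these
powers, and is positive at every $P>0$.
\item If $m\,d_B(R)\le1$, then $\Pout^{\rm lt}(P)>0$ for every $P$. If
$m\,d_B(R)<1$, then
\begin{equation}
\Pout^{\rm lt}(P)\doteq K_{\rm lt}\,P^{-\frac{m\,d_B(R)}{1-m\,d_B(R)}}.
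\end{equation}
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
By Proposition~\ref{pr:short}, Theorem~\ref{th:main} applies to $W=T$ with
$d=m\,d_B(R)$. In particular, $\E[T]$ is finite exactly when $d>1$. For
$P<\E[T]$, Theorem~\ref{th:opt} gives $\Pout^{\rm lt}(P)=G(s)>0$, where
$P=P(s)\le s$. Hence $s\to\infty$ as $P\to\infty$, and the claims on
$\Pout^{\rm lt}$ follow.

For the last claim of part 1, let the rate decrease from $R$ to $0$. Since
$\IX(\rho)>0$ for $\rho>0$, $T$ decreases to $0$ pointwise. By dominated
convergence, $\E[T]\le P$ at some positive rate.
\end{IEEEproof}

\section{Conclusions}
\label{se:conclude}

We have derived the outage exponents of discrete-input block-fading channels
from the distribution of the minimum power $T$. Its tail is the short-term
outage probability, and its mean is the power needed for zero outage. Its
truncated mean determines the optimal long-term scheme and the exponent
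$d/(1-d)$. The Singleton bound enters as the number of gains that must be
rescaled for the tail to have a finite, positive limit. Since concavity of
the mutual information is never used, the proof holds for every constellation
and every BICM labeling.

\appendices

\section{Proof of Lemma \ref{le:bounds}}
\label{app:bounds}

Let $\delta$ be the minimum distance of $\mathcal X$. Nearest-point detection
of $X$ can fail only if $|Z|\ge\sqrt\rho\,\delta/2$, so its error probability
$\epsilon$ is at most $e^{-\rho\delta^2/4}$. The binary entropy satisfies
$h_2(\epsilon)\le2\sqrt\epsilon$, so Fano's inequality gives
\[
H(V_j|Y)\le H(X|Y)\le h_2(\epsilon)+M\epsilon\le(M+2)\,e^{-\rho\delta^2/8}.
\]
Since $M-\IX(\rho)=\sum_jH(V_j|Y)$, the first bound follows.

For the second bound, rotate $\mathcal X$ so that its points have distinct
real parts. This leaves $\IX$ unchanged. Fix a value $v$ taken by $V_1$, and
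set
\[
S=\ind{V_1=v}-\Pr(V_1=v),\qquad
\phi(t)=\E\big[S\,e^{it\,\mathrm{Re}X}\big].
\]
The function $\phi$ is a non-trivial finite combination of exponentials with
distinct frequencies. It is therefore analytic and not identically zero, so
$|\phi(t)|\ge t^r$ for some $r>0$ and all small $t>0$.

The quantity $S\,e^{i\,\mathrm{Re}Y}$ has modulus at most $1$. Its mean is
$e^{-1/4}\phi(\sqrt\rho)$ under the joint law $Q_1$ of $(V_1,Y)$, and $0$
under the product $Q_0$ of the marginals. Thus, for small $\rho$,
\[
e^{-1/2}\rho^{\,r}\le\|Q_1-Q_0\|_1^2\le(2\ln2)\,I(V_1;Y)
\le(2\ln2)\,\IX(\rho),
\]
where the middle step is Pinsker's inequality. We may take $q=r+1$.
\hfill$\blacksquare$

\section{Proof of Proposition \ref{pr:short}}
\label{app:short}

Let $n=d_B(R)$ and $k=B-n+1=\lceil BR/M\rceil$, so that
\begin{equation}
\label{eq:k}
(k-1)M<BR\le kM.
\end{equation}
Define
$\mathcal O=\{\mathbf x\in\mathbb R_+^B: x_1<\dots<x_B,\ T(\mathbf x)>1\}$.
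By symmetry and \eqref{eq:scale}, $\Pr(T>s)=B!\,\Pr(s\bg\in\mathcal O)$. We
rescale only the first $n$ gains. Put $\bu=(s\gamma_1,\dots,s\gamma_n)$ and
$\bv=(\gamma_{n+1},\dots,\gamma_B)$, where $\bv$ is empty if $n=B$. Then
\eqref{eq:density} gives
\begin{equation}
\label{eq:rescaled}
s^{mn}\Pr(T>s)=B!\;\E_{\bv}\!\left[\int_{\mathbb R_+^n}
\ind{(\bu,s\bv)\in\mathcal O}\,e^{-m(u_1+\dots+u_n)/s}\,\mu(d\bu)\right],
\end{equation}
where $\mu(d\bu)=\prod_{b=1}^n c\,u_b^{m-1}du_b$. The measure $\mu$ is finite
on bounded sets. We apply dominated convergence to \eqref{eq:rescaled}.

{\em Pointwise limit.} Fix $\bu$ and $\bv$. The ordering condition in
$\mathcal O$ and the condition $T(\bu,s\bv)>1$ are each monotone in $s$. The
indicator is therefore eventually constant, while the exponential tends to
$1$.

{\em Domination.} If $(\bu,s\bv)\in\mathcal O$, then unit power on every
block does not support the rate, and the last $k$ coordinates are at least
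$u_n$. Hence $\bu$ lies in the set
\[
\mathcal U=\Big\{\bu\in\mathbb R_+^n:\ u_1<\dots<u_n,\
\sum_{b<n}\IX(u_b)+k\,\IX(u_n)<BR\Big\},
\]
which depends on neither $s$ nor $\bv$. It suffices to show that
$\mu(\mathcal U)<\infty$. If $BR<kM$, then $\mathcal U$ is bounded, because
$\IX(\rho)\to M$.

If $BR=kM$, then $k<B$, and so $n\ge2$. For $\bu\in\mathcal U$ and $b<n$, the
first bound of Lemma~\ref{le:bounds} gives
\[
\IX(u_b)<k\big(M-\IX(u_n)\big)\le kAe^{-au_n}.
\]
For large $u_n$, the second bound and the monotonicity of $\IX$ then force
$u_b<(kAe^{-au_n})^{1/q}$. The measure of the section of $\mathcal U$ at
height $u_n$ thus decays exponentially in $u_n$, and again
$\mu(\mathcal U)<\infty$. In both cases \eqref{eq:rescaled} has a finite
limit $K$.

{\em Positivity.} By \eqref{eq:k}, we can choose $\epsilon>0$ such that
$n\,\IX(B\epsilon)+(k-1)M<BR$. Suppose that $u_1<\dots<u_n<\epsilon$. An
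allocation with $\mean{\bp}\le1$ has $p_b\le B$ for all $b$. At the gains
$(\bu,s\bv)$, it obtains at most $\IX(B\epsilon)$ from each of the first $n$
blocks, and at most $M$ from each of the other $k-1$. Hence $T(\bu,s\bv)>1$
for every $s$. If the entries of $\bv$ are also increasing, the integrand in
\eqref{eq:rescaled} tends to $1$. Such pairs $(\bu,\bv)$ form a set of
positive measure, so $K>0$.
\hfill$\blacksquare$

\end{document}
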